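\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\caa}{{\mathcal A}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\tn}{\tau^{(n)}}
\newcommand{\rT}{{\rm T}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvm}{\xrightarrow{\ (d,m)\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}

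\title[Phase diagram for cost functionals]{Cost functionals for large simply generated trees:\\ the complete phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a critical Galton-Watson tree conditioned to have $n$ nodes, whose offspring law is attracted to a stable law of index $\gamma\in(1,2]$. We find the limit law of the sum of the $\beta$-th powers of the sub-tree sizes for every complex $\beta$, with convergence of all moments and no further hypothesis. The fluctuations are Gaussian for $\Re\beta\le 1/\gamma-1/2$. Above this line they are given by a renormalized functional of the stable L\'evy tree. This extends the invariance principle of Delmas, Dhersin and Sciauveau to its optimal range and answers, for tolls depending on the size, a question of Abraham, Delmas and Nassif. We also settle a conjecture of Fill, Janson and Wagner on the finite variance case. It is true for powers and false for the shape functional, for which we give a necessary and sufficient condition.
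\end{abstract}

\maketitle

\section{Introduction}
The cost of a recursive algorithm, like many indexes of the shape of a tree, is a sum over the nodes of a function of the size of the sub-tree above the node. For a large random tree, the fluctuations of such a sum may come from the small sub-trees, from the large ones, or from all scales at once. This paper determines which case occurs for conditioned Galton-Watson (GW) trees in a stable domain of attraction.

\subsection{Additive functionals and toll functions}
For a finite rooted ordered tree $\bt$ and $v\in\bt$, let $|\bt|$ be the number of nodes, $\bt_v$ the sub-tree above $v$, and $k_v$ the number of children of $v$. A \emph{toll} is a function $b:\N^*\to\mathbb C$. We set
\[
F_b(\bt)=\sum_{v\in\bt}b(|\bt_v|)
\qquad\text{and}\qquad
\caa_\bt(f)=\sum_{v\in\bt}|\bt_v|\,f\left(\frac{|\bt_v|}{|\bt|}\right).
\]
The main examples are the \textbf{power tolls} $b(k)=k^\beta$, which give the total path length and the Wiener index, and the \textbf{shape functional}, where $b=\log$.

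Let $\tau$ be a critical GW tree whose offspring variable $\xi$ is in the domain of attraction of a stable law of index $\gamma\in(1,2]$, with normalizing sequence $(a_n)$. Let $\tn$ be $\tau$ conditioned on $\{|\tau|=n\}$.

\subsection{Main results for simply generated trees}
Delmas, Dhersin and Sciauveau \cite{DDS} proved that the measure $a_nn^{-2}\caa_{\tn}$ converges to a measure $\Phi_H$ built on the stable L\'evy tree. This covers power tolls with $\beta\ge1$. They showed that $\Phi_H(x^{\beta-1})$ is finite exactly when $\beta>1/\gamma$, and conjectured convergence in this range. Abraham, Delmas and Nassif \cite{ADN} proved the conjecture when $a_n\asymp n^{1/\gamma}$, for tolls which may also depend on the height. They left the range $\beta\le1/\gamma$, $\gamma<2$, as an open question \cite[Remark 1.2 (vi)]{ADN}.

More is known when $\xi$ has finite variance. After the work of Fill and Kapur \cite{FK} on binary trees, Janson \cite{J} proved a central limit theorem for small tolls, which covers $\Re\beta<0$. Fill and Janson \cite{FJ} treated $\Re\beta>0$. Fill, Janson and Wagner \cite{FJW} treated $\Re\beta=0$, and the moments for $\Re\beta<0$, assuming $\E[\xi^{2+\delta}]<\infty$ for some $\delta>0$. For counts of nodes of given degree or of fixed sub-trees, see also \cite{T,BHJ}.

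We treat all $\gamma\in(1,2]$, all $\beta\in\mathbb C$, and more generally all regularly varying tolls. The value $1/\gamma$ only marks the point where a centering becomes necessary. The fluctuations change at
\[
\boxed{\beta_c=\frac1\gamma-\frac12.}
\]
For instance, if $a_n\asymp n^{1/\gamma}$ and $b(k)=k^\beta$ with $\beta\ne0$, Theorem \ref{theo:phase} gives the following picture, in which every limit is non-degenerate.
\begin{center}
\begin{tabular}{c|c|c}
exponent & order of the fluctuations & limit\\ \hline
$\Re\beta<\beta_c$ & $\sqrt n$ & Gaussian\\
$\Re\beta=\beta_c$ & $\sqrt{n\log n}$ & Gaussian, with explicit variance\\
$\Re\beta>\beta_c$ & $n^{\Re\beta+1-1/\gamma}$ & functional of the stable tree
\end{tabular}
\end{center}
In the last line, the limit is, up to an additive constant, the meromorphic continuation of $\beta\mapsto\Phi_H(x^{\beta-1})$. It comes from an invariance principle for general singular test functions, Theorem \ref{theo:inv}.

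\subsection{Main results for the shape functional}
It is conjectured in \cite[Problem 1.12]{FJW} that the three main theorems of that paper hold as soon as $\sigma^2=\Var\xi$ is finite. Theorem \ref{theo:phase} confirms this for the two theorems on power tolls. It also gives the moment convergence conjectured in \cite[Remark 1.4]{FJ}. The remaining theorem states that
\begin{equation}\label{eq:FJW}
\frac{F_{\log}(\tn)-n\,\E[\log|\tau|]}{\sqrt{n\log n}}
\xrightarrow{\ (d)\ }\cn\big(0,\,4(1-\log2)\sigma^{-2}\big).
\end{equation}
Here the conjecture is false. The shape functional contains a term close to $-2\sigma^{-2}\sum_vk_v\log k_v$, which may dominate. We prove in Theorem \ref{theo:shape} that \eqref{eq:FJW} holds if and only if $\E[\xi^2;\xi>x]=o(1/\log x)$.

\subsection{Main result for the Catalan model}
For uniform full binary trees embedded in a Brownian excursion, \cite{DDS} gives a.s.\ convergence to a finite limit for $\beta>1/2$. Theorem \ref{theo:catalan} extends this, after centering, to the optimal range $\Re\beta>0$.

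\begin{rem}
The proofs cut the degree sequence of the tree into blocks and bound the contribution of the sub-trees which straddle a cut. The cyclic representation of additive functionals and the variance form $Q$ below come from \cite{J}. The use of complex exponents and of analytic functions is taken from \cite{FJ}. Block arguments are classical for weakly dependent sums, and for the shape functional we use Hoeffding's projection \cite{H}.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec:not} gives the notations and the known results we use. Section \ref{sec:main} states the results. Section \ref{sec:lem} contains the block estimates common to all the proofs, which occupy Sections \ref{sec:inv} to \ref{sec:catalan}. Four auxiliary computations are postponed to Section \ref{sec:app}.

\section{Notations and preliminary results}\label{sec:not}
The letters $c,C$ denote positive constants which may change from line to line. We write $\cvm$ for convergence in distribution together with boundedness in every $L^p$, $p<\infty$. This implies convergence of all moments, mixed and absolute. We use Potter's bounds and Karamata's theorems \cite{BGT} freely.

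\subsection{Simply generated random tree}
Let $\xi$ be an $\N$-valued random variable with mean $1$ and variance $\sigma^2\in(0,\infty]$. Let $(\xi_i)$ be independent copies of $\xi$, and $S_n=\sum_{i\le n}(\xi_i-1)$. Our only assumption is that, for some $\gamma\in(1,2]$ and some positive sequence $(a_n)$,
\[
S_n/a_n\xrightarrow{\ (d)\ }X,\qquad\text{where }\E[e^{-\lambda X}]=e^{\lambda^\gamma}\text{ for }\lambda\ge0.
\]
The constant $\kappa$ of \cite{DDS} is absorbed in $a_n$. We set
\[
\eta=1/\gamma,\qquad\beta_c=\eta-1/2,\qquad g_0=\eta/\Gamma(1-\eta).
\]
Then $g_0$ is the density of $X$ at $0$. The sequence $(a_n)$ is regularly varying with index $\eta$, and we put $a_x=a_{\lceil x\rceil}$. Let $d$ be the greatest common divisor of the support of $\xi$, and $\bS=1+d\N$.

The following facts are classical, see \cite[Chapters 2, 4, 5]{IL} and \cite[XVII.5]{F}. With $\Lambda(\lambda)=\log\E[e^{-\lambda S_1}]$, we have for $\lambda\ge0$ and $1\le q<\gamma$:
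\begin{equation}\label{eq:dom}
\frac n{a_n^2}\to\frac2{\sigma^2},\qquad n\Lambda(\lambda/a_n)\to\lambda^\gamma,\qquad
\E[\xi^2\wedge a_n^2]\le C\frac{a_n^2}n,\qquad\|S_n\|_q\le C_qa_n.
\end{equation}
With $\phi(\theta)=\E[e^{\ii\theta S_1}]$, we have for $|\theta|\le\pi/d$:
\begin{equation}\label{eq:phi}
1-|\phi(\theta)|\ge c\,\big(\theta^2+|1-\phi(\theta)|\big),\qquad|\phi(\theta)|^n\le Ce^{-ca_n|\theta|}.
\end{equation}
By the local limit theorem, $\sup_x\P(S_k=x)\le C/a_k$. For fixed $x$, we have $\P(S_k=x)\sim dg_0/a_k$ as $k\to\infty$ with $k+x\in d\mathbb Z$. We set
\[
u_k=\P(S_k=0),\qquad q_k=\P(|\tau|=k)=\frac1k\,\P(S_k=-1).
\]
Thus $q_k=0$ outside $\bS$, $q_k\sim dg_0/(ka_k)$ on $\bS$, and $\P(|\tau|>k)\sim g_0/(\eta a_k)$. Whenever $\tn$ is involved, $n$ is restricted to the integers with $q_n>0$.

\subsection{The stable L\'evy tree}
Let $H$ be the normalized excursion of the height process with branching mechanism $\lambda^\gamma$. Let $\sigma_{r,s}$ be the length of its excursion above level $r$ which contains $s$, and
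\[
\Phi_H(f)=\int_0^1ds\int_0^{H(s)}dr\,f(\sigma_{r,s}),\qquad
z(\beta)=\eta\,\frac{\Gamma(\beta-\eta)}{\Gamma(\beta+1-2\eta)}.
\]
We use two results of \cite[Section 3.2]{DDS}. The first, which rests on Duquesne's theorem \cite{D}, is that
\begin{equation}\label{eq:DDS}
a_nn^{-2}\caa_{\tn}\xrightarrow{\ (d)\ }\Phi_H
\end{equation}
for the weak topology of finite measures on $[0,1]$. The second is that $\E[\Phi_H(x^{\beta-1})]=z(\beta)<\infty$ for $\beta>\eta$.

\subsection{The cyclic representation}\label{sec:cyclic}
Let $L_i=\inf\{k\ge1:S_{i+k-1}-S_{i-1}=-1\}$, which is distributed as $|\tau|$. Any two of the intervals $[i,i+L_i-1]$ are nested or disjoint.

Let $\P_n=\P(\,\cdot\,|S_n=-1)$, with expectation $\E_n$ and norms $\|\cdot\|_{p,n}$. By the cycle lemma, under $\P_n$ exactly one cyclic shift of $(\xi_1,\dots,\xi_n)$ is the depth-first degree sequence of a tree, and this tree is distributed as $\tn$; see for instance \cite{J}. We always realize $\tn$ in this way. Its degrees are the $\xi_i$. Its sub-tree sizes are the $L_i^\circ$, $i\le n$, defined as $L_i$ but from the periodic extension of $(\xi_1,\dots,\xi_n)$. In particular, the number $N_k(\tn)$ of sub-trees of size $k\le n$ satisfies
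\begin{equation}\label{eq:Nk}
\E[N_k(\tn)]=n\,\P_n(L_1=k)=q_ku_{n-k}/q_n.
\end{equation}
Finally, if $Z\ge0$ depends on at most $2n/3$ of the variables $\xi_1,\dots,\xi_n$, the local limit theorem applied to the sum of the others gives
\begin{equation}\label{eq:ac}
\E_n[Z]\le C\,\E[Z].
\end{equation}

\section{Main results}\label{sec:main}
For a toll $b$, we set $\mu_b=\E[b(|\tau|)]$ when this is defined, and in all cases
\[
\bar F_n(b)=F_b(\tn)-n\,\E\big[b(|\tau|\wedge n)\big].
\]

\subsection{Simply generated trees model}
For $h$ continuous on $(0,1]$ and $\eps\in(0,1]$, let $h_\eps=(h-h(\eps))\ind_{(\eps,1]}$ and
\[
\Psi_\eps(h)=\Phi_H(h_\eps/x)-g_0\int_0^\infty h_\eps(x\wedge1)\,x^{-1-\eta}\,dx.
\]

\begin{theo}\label{theo:inv}
Let $h:(0,1]\to\mathbb C$ be continuous, with $\sup_xx^{-a}|h(x)|<\infty$ for some $a>\beta_c$. As $\eps\to0$, $\Psi_\eps(h)$ converges in every $L^p$ to a limit $\Psi(h)$, and
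\[
\frac{a_n}n\,\bar F_n\big(h(\cdot/n)\big)\cvm\Psi(h).
\]
\end{theo}
With $h=xf$, this is a centered version of \eqref{eq:DDS}, in which $f$ may blow up at $0$ like any power $x^{-a}$ with $a<3/2-1/\gamma$. We set $\bar Z_\beta=\Psi(x^\beta)$ for $\Re\beta>\beta_c$.

\begin{theo}\label{theo:phase}
Let $b(k)=k^\beta\ell(k)$, with $\beta\in\mathbb C$ and $\ell$ positive and slowly varying. Set $V_n=\sum_{k\le n}|b(k)|^2/a_k^2$.
\begin{enumerate}
\item[(i)] If $V_\infty<\infty$, in particular if $\Re\beta<\beta_c$, then
\[
\frac{F_b(\tn)-n\mu_b}{\sqrt n}\cvm G,
\]
where $G$ is a centered Gaussian variable in $\mathbb C$. This holds more generally for every toll with $|b|\le B$, where $B$ is regularly varying and $\sum_kB(k)^2/a_k^2<\infty$. Moreover $\E[|G|^2]>0$ if $b$ is constant on none of the sets $1+r\N^*$, $r\ge2$, and thus if $\beta\ne0$.
\item[(ii)] If $\Re\beta=\beta_c$ and $V_\infty=\infty$, then
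\[
\frac{F_b(\tn)-n\mu_b}{\sqrt{nV_n}}\cvm G,\qquad\E[|G|^2]=2g_0\Re z(\beta),
\]
where $G$ is a centered Gaussian variable, real if $\beta\in\R$ and rotation invariant otherwise. Its variance is positive unless $\beta=0$, which forces $\gamma=2$.
\item[(iii)] If $\Re\beta>\beta_c$, then
\[
\frac{a_n}{n\,b(n)}\,\bar F_n(b)\cvm\bar Z_\beta.
\]
\end{enumerate}
\end{theo}

\begin{prop}\label{prop:Z}
The process $\bar Z$ has a version which is analytic on $\{\Re\beta>\beta_c\}$. The meromorphic function
\[
Z_\beta=\bar Z_\beta+\frac{\beta}{(\beta-\eta)\Gamma(1-\eta)}
\]
coincides with $\Phi_H(x^{\beta-1})$ on $\{\Re\beta>\eta\}$. For $\alpha,\beta\ne\eta$ with real parts larger than $\beta_c$, we have $\E[Z_\beta]=z(\beta)$ and
\begin{equation}\label{eq:cov}
\E[Z_\alpha Z_\beta]=\big(z(\alpha)+z(\beta)\big)\,z(\alpha+\beta+1-\eta)
+g_0^2\,\frac{\Gamma(2-\eta)\Gamma(\alpha-\eta)\Gamma(\beta-\eta)}{\Gamma(\alpha+\beta+2-3\eta)}.
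\end{equation}
None of the random variables $\bar Z_\beta$ is a.s.\ constant.
\end{prop}

\begin{rem}
We make the following comments.
\begin{itemize}
\item In (iii), Karamata's theorem allows one to replace the centering by $0$ if $\Re\beta>\eta$, and by $n\mu_b$ if $\Re\beta<\eta$. The limit then becomes $Z_\beta$.
\item The threshold in Theorem \ref{theo:inv} is optimal. For $h=x^\beta$ with $\Re\beta=\beta_c$ and $\beta\ne0$, the sequence is not tight, by (i) and (ii).
\item If $\sigma<\infty$ and $b(k)=k^{\ii t}$, then $V_n\sim2\sigma^{-2}\log n$, and (ii) gives the variance found in \cite[Theorem 1.4]{FJW}. For $\gamma=2$, \eqref{eq:cov} agrees with the second moment in \cite{FK,FJ}.
\end{itemize}
\end{rem}

\subsection{The shape functional}
If $\gamma<2$, the shape functional falls under Theorem \ref{theo:phase} (i). If $\gamma=2$, it lies at the one point where the variance in (ii) vanishes. At this point we identify the fluctuations for the logarithm, but not for a general slowly varying toll.

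\begin{theo}\label{theo:shape}
Assume $\gamma=2$ and set $\nu_n=\sum_{k\le n}a_k^{-2}$. Let $\psi:\N\to\R$ be the function defined in \eqref{eq:psi}.
\begin{enumerate}
\item[(i)] There is $v\in[0,\infty)$, equal to $2(1-\log2)$ if $\nu_\infty=\infty$, such that
\[
G_n=\frac1{\sqrt{n\nu_n}}\Big(F_{\log}(\tn)-n\mu_{\log}-\sum_{w\in\tn}\psi(k_w)\Big)\cvm\cn(0,v).
\]
Moreover, for $\lambda\in\R$ and uniformly over all functions $\chi:\N\to\R$,
\[
\E\big[e^{\ii\lambda G_n+\ii\sum_w\chi(k_w)}\big]-e^{-v\lambda^2/2}\,\E\big[e^{\ii\sum_w\chi(k_w)}\big]\to0.
\]
\item[(ii)] Assume $\sigma<\infty$. Then $\psi(x)\sim-2\sigma^{-2}x\log x$, and the convergence in distribution \eqref{eq:FJW} holds if and only if
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\E[\xi^2;\xi>x]\,\log x=0.
\end{equation}
\end{enumerate}
\end{theo}
For example, a critical law with $\P(\xi=k)\sim ck^{-3}(\log k)^{-2}$ has finite variance and does not satisfy \eqref{eq:FJW}.

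\subsection{Catalan model}
Let $\xi$ be uniform on $\{0,2\}$ and $a_n=\sqrt{n/2}$, so that $H/\sqrt2$ is a normalized Brownian excursion. As in \cite{DDS}, sample an i.i.d.\ sequence of uniform points in $[0,1]$. Let $\rT_n$ be the ordered binary tree spanned by the first $n+1$ of them in the real tree coded by $H$. It is distributed as $\tau^{(N)}$, where $N=2n+1$.

\begin{theo}\label{theo:catalan}
Almost surely, locally uniformly on $\{\Re\beta>0\}$,
\[
\frac1{\sqrt2\,N^{\beta+1/2}}\Big(\sum_{v\in\rT_n}|\rT_{n,v}|^\beta-N\,\E\big[(|\tau|\wedge N)^\beta\big]\Big)\longrightarrow\bar Z_\beta.
\]
\end{theo}

\section{Preliminary Lemmas}\label{sec:lem}

\subsection{Almost additive families}
Let $Y=(Y_n)_{n\ge1}$, where $Y_n$ is a bounded real function of $(\xi_1,\dots,\xi_n)$, centered under $\P$. For an interval $I$ of integers, let $Y_I$ be the function $Y_{|I|}$ evaluated at $(\xi_i)_{i\in I}$. Let $\rho=(\rho_n)$ be a non-negative sequence. We say that $Y$ is \emph{$\rho$-additive} if $|Y_1|\le c_1\rho_1$ and if, for all intervals $I\subset[1,n]$, there are functions $R_{I,n}\ge0$ of $(\xi_i)_{i\in I}$ such that
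\begin{equation}\label{eq:add}
\Big|Y_n-\sum_rY_{I_r}\Big|\le\sum_rR_{I_r,n}
\qquad\text{and}\qquad
\|R_{I,n}\|_p\le c_{p,\delta}\,\rho_n\ \text{ if }|I|\ge\delta n.
\end{equation}
Here $(I_r)$ is any partition of $[1,n]$ into intervals, and $p<\infty$ and $\delta>0$ are arbitrary.

We recall Rosenthal's inequality: for independent centered variables $Z_r$ and $p\ge2$,
\[
\Big\|\sum Z_r\Big\|_p\le K_p\Big(\sum\|Z_r\|_2^2\Big)^{1/2}+K_p\Big(\sum\|Z_r\|_p^p\Big)^{1/p}.
\]

\begin{lem}\label{lem:mom}
Let $Y$ be $\rho$-additive, and $D_n=\max_{m\le n}(\|Y_m\|_2+\rho_m)/\sqrt m$. Then
\[
\|Y_n\|_p\le C\sqrt n\,D_n\qquad\text{and}\qquad\|Y_n\|_{p,n}\le C\sqrt n\,D_n,
\]
where $C$ depends only on $p$, on the law of $\xi$ and on the constants $c_1,c_{p,\delta}$.
\end{lem}
\begin{proof}
We may take $p>2$. Fix $N\ge3$ with $K_pN^{1/p}\sqrt{2/N}\le1/2$. For $n<N$, the first bound follows by cutting $[1,n]$ into singletons. For $n\ge N$, cut it into $N$ intervals with lengths in $[n/(2N),2n/N]$. This gives
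\[
\|Y_n\|_p\le\big(K_p+Nc_{p,1/(2N)}\big)\sqrt n\,D_n+K_pN^{1/p}\max_{m\le2n/N}\|Y_m\|_p.
\]
Since $(D_n)$ is non-decreasing, the first bound follows by induction. For the second, cut $[1,n]$ into two halves and apply \eqref{eq:ac} to each $Y_I$ and each $R_{I,n}$.
\end{proof}

For $\chi:\N\to\R$, put $\phi_\chi(\theta)=\E[e^{\ii\chi(\xi)+\ii\theta(\xi-1)}]$. If $S'$ is an independent copy of $S$, expanding $|\phi_\chi|^{2l}$ as an expectation gives, uniformly in $\chi$,
\begin{equation}\label{eq:L2}
\frac d{2\pi}\int_{-\pi/d}^{\pi/d}|\phi_\chi(\theta)|^{2l}\,d\theta\le\P(S_l=S'_l)\le\frac C{a_l}.
\end{equation}

\begin{prop}\label{prop:clt}
Let $(\nu_n)$ be positive, non-decreasing and slowly varying, and $s_n=\sqrt{n\nu_n}$. Let $Y$ be $\rho$-additive, with $\rho_n=o(s_n)$ and $\E[Y_n^2]/s_n^2\to v<\infty$. Then $\|Y_n\|_{p,n}=O(s_n)$ for all $p$, and the following holds.
\begin{enumerate}
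\item[(i)] Assume $\E[Y_nS_n]/(s_na_n)\to r$, with $r=0$ if $\gamma<2$. Then, under $\P_n$, $Y_n/s_n$ converges in distribution to $\cn(0,v-r^2/2)$.
\item[(ii)] Assume $|\E[Y_n\sum_{i\le n}\chi(\xi_i)]|\le o(s_n)\sqrt n\,\|\chi(\xi)\|_2$, uniformly over bounded $\chi$ with $\E[\chi(\xi)]=0$. Then, for $\lambda\in\R$ and uniformly over all $\chi:\N\to\R$,
\[
\E_n\big[e^{\ii\lambda Y_n/s_n+\ii\sum_{i\le n}\chi(\xi_i)}\big]-e^{-v\lambda^2/2}\,\E_n\big[e^{\ii\sum_{i\le n}\chi(\xi_i)}\big]\to0.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{lem:mom} gives the moment bound, under both $\P$ and $\P_n$. Fix $\lambda$, $t\in(1/2,1)$ and $N\ge2$. We shall let $n\to\infty$, then $N\to\infty$, then $t\to1$. Cut $[1,n]$ into intervals $I_1,\dots,I_N$ of length $m=\lfloor tn/N\rfloor$ and a last interval of length $n-Nm$. By \eqref{eq:add} and \eqref{eq:ac},
\begin{equation}\label{eq:last}
\limsup_{n\to\infty}\frac1{s_n}\Big\|Y_n-\sum_{j\le N}Y_{I_j}\Big\|_{2,n}\le C\sqrt{1-t},
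\end{equation}
with $C$ independent of $N$ and $t$. Set
\[
A=\lambda Y_m/s_n,\qquad U=e^{\ii\sum_{i\le m}\chi(\xi_i)+\ii\theta S_m},\qquad\zeta=\E[U],\qquad\omega=1-|\zeta|^2=\|U-\zeta\|_2^2.
\]
Fourier inversion and the independence of the blocks give
\begin{multline}\label{eq:fourier}
\E_n\big[e^{\ii\lambda\sum_jY_{I_j}/s_n+\ii\sum_{i\le n}\chi(\xi_i)}\big]\\
=\frac d{2\pi\,\P(S_n=-1)}\int_{-\pi/d}^{\pi/d}\E[e^{\ii A}U]^N\,\phi_\chi(\theta)^{n-Nm}\,e^{\ii\theta}\,d\theta.
\end{multline}
We have $\|A\|_p\le C_pN^{-1/2}$ and $N\E[A^2]\to tv\lambda^2$. Also
\[
|\E[A^2(U-\zeta)]|\le CN^{-1}\sqrt\omega\le C(N^{-1/2}\omega+N^{-3/2}).
\]
Taylor's formula thus yields
\begin{equation}\label{eq:taylor}
\E[e^{\ii A}U]=\zeta\big(1-\tfrac12\E[A^2]\big)+\ii\,\E[AU]+O(N^{-1/2}\omega+N^{-3/2}).
\end{equation}

We prove (i). Take $\chi=0$ and $\theta=\vartheta/a_n$, with $\vartheta$ fixed. Then $\zeta\to\exp(t(-\ii\vartheta)^\gamma/N)$, so that $\omega=O(1/N)$ for large $n$. Fix $q\in(1,\gamma)$. The bound $|e^{\ii x}-1-\ii x|\le2|x|^q$, H\"older's inequality and \eqref{eq:dom} give, for large $n$,
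\[
\E[AU]=\ii\theta\,\E[AS_m]+O(N^{-1/2-q\eta}).
\]
Here $q\eta>1/2$, and $\theta\,\E[AS_m]\to r\lambda\vartheta(t/N)^{1/2+\eta}=r\lambda\vartheta t/N$. By \eqref{eq:taylor}, as $n\to\infty$ and then $N\to\infty$,
\[
\E[e^{\ii A}U]^N\to\exp\big(t[(-\ii\vartheta)^\gamma-v\lambda^2/2-r\lambda\vartheta]\big).
\]
By \eqref{eq:phi}, the factor $\phi(\vartheta/a_n)^{n-Nm}$ has an integrable bound which depends only on $t$. So \eqref{eq:fourier} tends to
\[
\frac1{2\pi g_0}\int_\R e^{(-\ii\vartheta)^\gamma-tv\lambda^2/2-tr\lambda\vartheta}\,d\vartheta=e^{-tv\lambda^2/2+t^2r^2\lambda^2/4}.
\]
Let $t\to1$ and use \eqref{eq:last} to conclude.

We prove (ii). Write $U=\prod_{i\le m}(\phi_\chi(\theta)+\chi'(\xi_i))$, where $\chi'$ is bounded and centered, with $\|\chi'(\xi)\|_2^2=1-|\phi_\chi(\theta)|^2$. Expand the product into orthogonal terms. The part of degree one is a multiple of $\sum_{i\le m}\chi'(\xi_i)$ with norm at most $1$, so it contributes $o(1)$ to $\E[AU]$. Let $J$ be binomial with parameters $(m,1-|\phi_\chi(\theta)|^2)$. The part of degree at least two has squared norm $\P(J\ge2)\le\P(J\ge1)^2=\omega^2$. Hence $|\E[AU]|\le CN^{-1/2}\omega+o(1)$.

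Put $x=\E[e^{\ii A}U]$ and $x'=\zeta e^{-tv\lambda^2/(2N)}$. For large $n$, uniformly in $\chi$ and $\theta$, \eqref{eq:taylor} gives $|x-x'|\le C(N^{-1/2}\omega+N^{-3/2})$. If $N$ is large, both $|x|$ and $|x'|$ are then at most $1-\omega/4+CN^{-3/2}$. Therefore
\[
|x^N-x'^N|\le CN\big(N^{-1/2}\omega+N^{-3/2}\big)e^{-(N-1)\omega/4}\le CN^{-1/2}.
\]
By \eqref{eq:L2}, replacing $x$ by $x'$ changes \eqref{eq:fourier} by at most $C_tN^{-1/2}$. After this replacement, \eqref{eq:fourier} equals $e^{-tv\lambda^2/2}\E_n[e^{\ii\sum_{i\le n}\chi(\xi_i)}]$. We conclude again with \eqref{eq:last}.
\end{proof}

\subsection{Cutting a cost functional into blocks}
For a toll $b$, let $b^{[m]}=b(\cdot\wedge m)$, $\osc(b;l,n)=\max_{l\le j,k\le n}|b(j)-b(k)|$ and
\[
\rho_n(b)=\sum_{1\le2^j\le n}\frac{2^j}{a_{2^j}}\,\osc(b;2^j,n).
\]
Notice that $\rho_n(b^{[m]})=\rho_{n\wedge m}(b)$. By Potter's bounds, if $|b|\le B$ with $B$ regularly varying of index larger than $\eta-1$, then
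\begin{equation}\label{eq:rho}
\rho_n(b)\le CnB(n)/a_n.
\end{equation}
In the same way, $\rho_n(\log)\le Cn/a_n$. We set
\[
W_n(b)=\sum_{i=1}^nb\big(L_i\wedge(n-i+1)\big),\qquad Y_n(b)=W_n(b)-\E[W_n(b)].
\]
These are functions of $(\xi_1,\dots,\xi_n)$, and $Y_1(b)=0$.

\begin{lem}\label{lem:cut}
For every real toll $b$, the family $Y(b)$ is $\rho(b)$-additive, and
\[
\|\bar F_n(b)-Y_n(b)\|_{p,n}\le C_p\,\rho_n(b).
\]
None of the constants depends on $b$.
\end{lem}
\begin{proof}
Let $I$ be an interval with $|I|\le n$. For $i\in I$, set $l_i=\max I-i+1$, and define
\[
R^0_{I,n}=\sum_{i\in I}\ind_{\{L_i>l_i\}}\osc(b;l_i,n).
\]
Let $H_l$ be the number of $i\in I$ with $l_i\le l$ and $L_i>l_i$. If $i_1<\dots<i_p$ are such indices, then $L_{i_r}>i_{r+1}-i_r$ for $r<p$, and $L_{i_p}>l_{i_p}$. These $p$ events depend on disjoint sets of variables. Hence
\[
\E\binom{H_l}p\le\Big(\sum_{k=1}^l\P(|\tau|>k)\Big)^p\le(Cl/a_l)^p.
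\]
As $l/a_l\ge c$, we get $\|H_l\|_p\le C_pl/a_l$. Grouping the indices with $l_i\in[2^j,2^{j+1})$ gives
\begin{equation}\label{eq:R}
\|R^0_{I,n}\|_p\le C_p\,\rho_n(b).
\end{equation}

Now let $i\in I\subset[1,n]$, and let $L$ be one of $L_i\wedge(n-i+1)$, $L_i\wedge n$ or, on $\{S_n=-1\}$, $L_i^\circ$. If $L_i\le l_i$ then $L=L_i$. Otherwise $L\in[l_i,n]$. In both cases,
\[
|b(L)-b(L_i\wedge l_i)|\le\ind_{\{L_i>l_i\}}\osc(b;l_i,n).
\]
The first choice of $L$ gives \eqref{eq:add} with $R_{I,n}=R^0_{I,n}+\E[R^0_{I,n}]$. The second gives $|\E[W_n(b)]-n\E[b(|\tau|\wedge n)]|\le C\rho_n(b)$. The first and third give $|F_b(\tn)-W_n(b)|\le2(R^0_{I_1,n}+R^0_{I_2,n})$, where $I_1,I_2$ are the two halves of $[1,n]$. We conclude with \eqref{eq:ac} and \eqref{eq:R}.
\end{proof}

\subsection{The variance form}
Let $\ce$ be the space of tolls $f$ which converge exponentially fast to a limit $f(\infty)$. For $f,f'\in\ce$ and $x\in\N$, we set
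\begin{align*}
K(j,k)&=q_{j\wedge k}\,u_{|k-j|}-(j+k-1)q_jq_k,\\
Q(f,f')&=\sum_{j,k\ge1}\big(f(j)-f(\infty)\big)\big(f'(k)-f'(\infty)\big)K(j,k),\\
e_f(x)&=\sum_{k\ge1}\big(f(k)-f(\infty)\big)\big(\P(S_{k-1}=-x)-\P(S_k=-1)\big).
\end{align*}
We write $Q(f)=Q(f,f)$. Expectations and norms of functions on $\N$ refer to the law of $\xi$. The function $e_f$ is bounded and centered.

\begin{lem}\label{lem:Q}
Let $b$ be a real toll, $f=b^{[m]}$, and let $\chi$ be real, bounded and centered. Then
\begin{align}
\Big\|Y_m(b)-\sum_{i\le m}\chi(\xi_i)\Big\|_2&=\sqrt{m\big(Q(f)-\|e_f\|_2^2+\|e_f-\chi\|_2^2\big)}+O(\rho_m(b)),\label{eq:Q1}\\
\E\Big[Y_m(b)\sum_{i\le m}\chi(\xi_i)\Big]&=m\,\E[e_f\chi]+O\big(\rho_m(b)\sqrt m\,\|\chi\|_2\big).\label{eq:Q2}
\end{align}
For every real $f\in\ce$, we have $Q(f)\ge0$ and
\begin{equation}\label{eq:Q3}
\|e_f\|_2\le Q(f)^{1/2}\le C\sum_{j\ge0}\frac{2^{j/2}}{a_{2^j}}\,\osc(f;2^j,2^{j+1}).
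\end{equation}
The constants depend only on the law of $\xi$.
\end{lem}
\begin{proof}
Index the $\xi_i$ by $\mathbb Z$ and let $j\le k$. The events $\{L_0=k\}$ and $\{L_i=j\}$ are independent, except for the $j+k-1$ values of $i$ for which the corresponding intervals meet. For these values, both events can occur only if the intervals are nested. By \eqref{eq:Nk}, the probabilities of this sum to $q_k\E[N_j(\tau^{(k)})]=q_ju_{k-j}$. Hence
\[
K(j,k)=\sum_{i\in\mathbb Z}\Cov(\ind_{\{L_0=k\}},\ind_{\{L_i=j\}}).
\]
By the cycle lemma, $\E[\sum_{i\le k}\chi(\xi_i);L_1=k]=\E[\chi(\xi_1);S_k=-1]$. So, if $f$ is eventually constant, the pair $n^{-1/2}(\sum_{i\le n}f(L_i),\sum_{i\le n}\chi(\xi_i))$ has asymptotic variances $Q(f)$ and $\|\chi\|_2^2$, and asymptotic covariance $\E[e_f\chi]$. Taking $\chi=e_f$ gives $\|e_f\|_2^2\le Q(f)$.

Let $f$ be constant on $[2m,\infty)$. Cut $[1,Nm]$ into intervals $I_1,\dots,I_N$ of length $m$, and write
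\[
\sum_{i\le Nm}f(L_i)=\sum_{r\le N}W_{I_r}(f)+\sum_{r\le N}E_r,\qquad E_r=\sum_{i\in I_r}\big(f(L_i)-f(L_i\wedge l_i)\big).
\]
The $W_{I_r}(f)$ are i.i.d. The $E_r$ are $2$-dependent, with $|E_r|\le R^0_{I_r,2m}$. So \eqref{eq:R} gives $\Var(\sum_rE_r)\le CN\rho_{2m}(f)^2$. Center, divide by $\sqrt N$ and let $N\to\infty$. The triangle and Cauchy-Schwarz inequalities give \eqref{eq:Q1} and \eqref{eq:Q2}, with $Y_m(f)$ and $\rho_{2m}(f)$ in place of $Y_m(b)$ and $\rho_m(b)$. For $f=b^{[m]}$ these quantities coincide.

If in addition $f$ is constant on $[1,m]$, then $Y_m(f)=0$. Taking $\chi=0$, we get
\[
Q(f)^{1/2}\le C\rho_{2m}(f)/\sqrt m\le C\osc(f;m,2m)\sqrt m/a_m.
\]
For a general $f\in\ce$, apply this to the differences $f^{[2^{j+1}]}-f^{[2^j]}$. Since $Q^{1/2}$ is a seminorm, \eqref{eq:Q3} holds for $f^{[2^J]}$. Let $J\to\infty$ and use dominated convergence.
\end{proof}

\section{Proofs of Theorem \ref{theo:inv} and Proposition \ref{prop:Z}}\label{sec:inv}

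\subsection{Proof of Theorem \ref{theo:inv} and of Theorem \ref{theo:phase} (iii)}
Let $a>\beta_c$, and assume $|b(k)|\le k^a$ for $k\le n$. The sequence $l^{a+1/2}/a_l$ is regularly varying with positive index. By \eqref{eq:rho}, \eqref{eq:Q1} and \eqref{eq:Q3}, for $m\le n$ the quantity $D_n$ of Lemma \ref{lem:mom} attached to the real or imaginary part of $b^{[m]}$ is at most $Cm^{a+1/2}/a_m$. Lemmas \ref{lem:mom} and \ref{lem:cut} give
\begin{equation}\label{eq:small}
\|\bar F_n(b^{[m]})\|_{p,n}\le C_{a,p}\,\sqrt n\;\frac{m^{a+1/2}}{a_m},\qquad m\le n.
\end{equation}

Consider tolls $b_n$ such that $|b_n(k)|\le C(k/n)^a$ for $k\le n$, and $b_n(k)-h(k/n)\to0$ uniformly on $[\eps n,n]$ for every $\eps>0$. We prove that $(a_n/n)\bar F_n(b_n)\cvm\Psi(h)$. Theorem \ref{theo:inv} is the case $b_n=h(\cdot/n)$. Theorem \ref{theo:phase} (iii) is the case $b_n=b/b(n)$ and $h=x^\beta$, with $a\in(\beta_c,\Re\beta)$, by Potter's bounds.

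The moments are bounded, by \eqref{eq:small} with $m=n$. With $m=\lceil\eps n\rceil$, it gives
\begin{equation}\label{eq:small2}
\limsup_{n\to\infty}\frac{a_n}n\,\|\bar F_n(b_n^{[m]})\|_{p,n}\le C\eps^{a-\beta_c}.
\end{equation}
The tolls $\tilde b_n=b_n-b_n^{[m]}$ and $h_\eps(\cdot/n)$ vanish on $[1,\eps n]$, and their difference tends to $0$ uniformly on $[1,n]$. Thus
\[
nF_{\tilde b_n}(\tn)=\caa_{\tn}(h_\eps/x)+o(1)\,\caa_{\tn}(1).
\]
The tail estimate for $|\tau|$ gives $a_n\E[\tilde b_n(|\tau|\wedge n)]\to g_0\int_0^\infty h_\eps(x\wedge1)x^{-1-\eta}dx$. As $h_\eps/x$ is continuous on $[0,1]$, \eqref{eq:DDS} shows that $(a_n/n)\bar F_n(\tilde b_n)$ converges in distribution to $\Psi_\eps(h)$, jointly for finitely many $\eps$. By \eqref{eq:small2} and Fatou's lemma,
\begin{equation}\label{eq:cauchy}
\|\Psi_\eps(h)-\Psi_{\eps'}(h)\|_p\le C\eps^{a-\beta_c},\qquad0<\eps'<\eps\le1.
\end{equation}
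Since $\Psi_1(h)=0$, the limit $\Psi(h)$ exists in $L^p$. Letting $\eps\to0$ in \eqref{eq:small2} ends the proof.

\subsection{Proof of Proposition \ref{prop:Z}}
The function $\beta\mapsto\Psi_\eps(x^\beta)$ is entire, and \eqref{eq:cauchy} holds uniformly for $h=x^\beta$ with $\Re\beta\ge a$. By Cauchy's formula, $\Psi_{2^{-j}}(x^\beta)$ converges locally uniformly on $\{\Re\beta>\beta_c\}$, a.s.\ and in every $L^p$. So $\bar Z_\beta$, $\E[\bar Z_\beta]$ and $\E[\bar Z_\alpha\bar Z_\beta]$ are analytic. For $\Re\beta>\eta$, dominated convergence gives
\[
\bar Z_\beta=\Phi_H(x^{\beta-1})-g_0\Big(\frac1{\beta-\eta}+\frac1\eta\Big),
\]
that is, $Z_\beta=\Phi_H(x^{\beta-1})$. The formula for the mean follows by analytic continuation.

It is enough to prove \eqref{eq:cov} for real $\alpha,\beta\ge2$. By convergence of moments, $\E[Z_\alpha Z_\beta]$ is then the limit of $a_n^2n^{-2-\alpha-\beta}\,\E[\sum_{v,w}|\tn_v|^\alpha|\tn_w|^\beta]$. Count the pairs $(v,w)$ whose sub-trees have sizes $(j,k)$, using Section \ref{sec:cyclic}. The mean number of such pairs with $v$ above $w$ is $q_ju_{k-j}u_{n-k}/q_n$. The mean number with disjoint sub-trees is $(n-j-k+1)q_jq_k\P(S_{n-j-k}=1)/q_n$. By the local limit theorem and Potter's bounds, the two contributions converge respectively to
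\[
g_0^2\iint_{0<x<y<1}x^{\alpha-1-\eta}y^\beta(y-x)^{-\eta}(1-y)^{-\eta}\,dx\,dy=z(\alpha)\,z(\alpha+\beta+1-\eta)
\]
and
\[
g_0^2\iint_{x,y>0,\ x+y<1}x^{\alpha-1-\eta}y^{\beta-1-\eta}(1-x-y)^{1-\eta}\,dx\,dy.
\]
The pairs with $w$ above $v$ are symmetric, and the pairs $v=w$ contribute $O(a_n/n)$. This gives \eqref{eq:cov}.

Finally, let $\alpha\to+\infty$. Then $z(\alpha)$ and $z(\alpha+\beta+1-\eta)$ are both $\eta\alpha^{\eta-1}(1+O(1/\alpha))$. The last term of \eqref{eq:cov} is $O(\alpha^{2\eta-2-\Re\beta})$, and $\Re\beta>0$. Therefore
\[
\alpha^{2-2\eta}\big(\E[\bar Z_\alpha\bar Z_\beta]-\E[\bar Z_\alpha]\,\E[\bar Z_\beta]\big)\to\eta^2,
\]
locally uniformly in $\beta\ne\eta$, and also at $\beta=\eta$ by Cauchy's formula. So $\bar Z_\beta$ is not constant.

\section{Proof of Theorem \ref{theo:phase} (i) and (ii)}\label{sec:gauss}

\subsection{Reduction to the variance form}
In case (i), let $\nu_n=1$, and enlarge $B$ so that its index lies in $(\eta-1,\beta_c]$. In case (ii), let $B=|b|$ and $\nu_n=V_n$. In both cases, Karamata's theorem shows that $(\nu_n)$ is slowly varying and that $nB(n)/a_n=o(s_n)$, where $s_n=\sqrt{n\nu_n}$.

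Let $f$ be a real linear combination of the real and imaginary parts of $b$, and $f_{\le n}=f\ind_{[1,n]}$. We have $|\mu_f-\E[f(|\tau|\wedge n)]|\le CB(n)/a_n$. So \eqref{eq:rho} and Lemma \ref{lem:cut} give
\[
\|F_f(\tn)-n\mu_f-Y_n(f)\|_{p,n}=o(s_n).
\]
By \eqref{eq:Q3}, $Q(f^{[n]}-f_{\le n})\le CnB(n)^2/a_n^2$. So \eqref{eq:Q1} gives
\[
\|Y_n(f)\|_2=\sqrt{nQ(f_{\le n})}+o(s_n).
\]
Since $\E[S_l;L_1=k]=-q_k$ for $k\le l$, we have $\E[f(L_1\wedge l)S_l]=f(l)-\E[f(|\tau|\wedge l)]$. Summing over $l\le n$, we get
\[
\E[Y_n(f)S_n]=-n(\mu_f+o(1))+O(nB(n)).
\]
By \eqref{eq:dom}, the limit $r$ of Proposition \ref{prop:clt} (i) exists. It equals $-\sqrt2\,\mu_f/\sigma$ in case (i) and $0$ in case (ii). By that proposition and the Cram\'er-Wold device, it remains to find the limit of $Q(b_{\le n},b'_{\le n})/\nu_n$ for $b'=b$ and $b'=\bar b$.

\subsection{Estimates on the kernel}
All indices in this subsection belong to $\bS$. For $j\le k$, write $K(j,k)=K_0(j,k)+q_j\epsilon_k$, where
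\[
K_0(j,k)=q_j\big(u_{k-j}-u_{k-1}-(j-1)q_k\big),\qquad\epsilon_k=u_{k-1}-kq_k.
\]
Notice that $K_0(1,k)=0$. By Lemma \ref{lem:llt}, we have $|\epsilon_k|\le C/a_k^2$ and
\begin{equation}\label{eq:K0}
|K_0(j,k)|\le\frac C{k\,a_k\,a_j}\ \text{ if }j\le k/2,\qquad|K_0(j,k)|\le\frac C{k\,a_k\,a_{k-j+1}}\ \text{ if }k/2<j\le k.
\end{equation}
Set $J_k(f)=\sum_{j\le k}f(j)K_0(j,k)$. Karamata's theorem gives $|J_k(f)|\le CB(k)/a_k^2$ whenever $|f|\le B$.

To control the term $q_j\epsilon_k$, we modify the toll of the leaves. Let $f,f'$ be bounded in modulus by $B$ and supported in $(m,n]$, with $m\ge1$. Set $f^\circ=f-(\mu_f/q_1)\ind_{\{1\}}$, so that $\mu_{f^\circ}=0$. For $k\ge2$,
\[
\sum_{j\le k}f^\circ(j)K(j,k)=J_k(f)-\epsilon_k\sum_{j>k}f(j)q_j=J_k(f)+O\big(B(k)a_k^{-3}\big).
\]
Since $|K(k,k)|\le Cq_k=o(a_k^{-2})$, we obtain, uniformly in $f,f',m,n$,
\begin{equation}\label{eq:Qsum}
Q(f^\circ,f'^\circ)=\sum_{m<k\le n}\Big(f'(k)J_k(f)+f(k)J_k(f')+o\big(B(k)^2a_k^{-2}\big)\Big)+O(|\mu_f\mu_{f'}|).
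\end{equation}

\subsection{Proof of (i)}
We may assume that $b$ is real. Apply \eqref{eq:Qsum} to $f=f'=b_{\le n}-b_{\le m}$. We get
\[
Q(b_{\le n}-b_{\le m})\le C\sum_{k>m}\frac{B(k)^2}{a_k^2}+C\Big(\sum_{k>m}B(k)q_k\Big)^2,
\]
which tends to $0$ as $m\to\infty$. So $Q(b_{\le n})$ converges. This proves the convergence, with
\[
\Var G=\lim_{n\to\infty}Q(b_{\le n})-\mu_b^2/\sigma^2.
\]
The variance is positive under the stated condition, by Lemma \ref{lem:nondeg}.

\subsection{Proof of (ii)}
If $j,k\in\bS$ go to infinity with $j/k\to x\in(0,1)$, the local limit theorem gives
\[
ka_k^2\,K_0(j,k)\to d^2g_0^2\,x^{-1-\eta}\big((1-x)^{-\eta}-1-x\big).
\]
By \eqref{eq:K0} and Potter's bounds, the Riemann sums converge. Thus, along $\bS$, we have $J_k(b)=(dg_0I(\beta)+o(1))\,b(k)/a_k^2$, where
\[
I(\beta)=g_0\int_0^1x^{\beta-1-\eta}\big((1-x)^{-\eta}-1-x\big)dx=z(\beta)-\frac{g_0}{\beta-\eta}-\frac{g_0}{\beta-\eta+1}.
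\]
The last equality is clear for $\Re\beta>\eta$ and extends analytically to $\Re\beta>\eta-1$. As $\Re(\beta-\eta)=-1/2$, the real parts of the two fractions cancel, and $\Re I(\beta)=\Re z(\beta)$.

Let $\beta'$ be the exponent of $b'$. Apply \eqref{eq:Qsum} with $m=1$, $f=b\ind_{(1,n]}$ and $f'=b'\ind_{(1,n]}$. The toll $b_{\le n}-f^\circ$ is a bounded multiple of $\ind_{\{1\}}$, and $V_n\to\infty$. Hence
\[
Q(b_{\le n},b'_{\le n})=g_0\big(I(\beta)+I(\beta')\big)\;d\!\!\sum_{k\le n,\ k\in\bS}\frac{b(k)b'(k)}{a_k^2}+o(V_n).
\]
For $b'=\bar b$, this is $(2g_0\Re z(\beta)+o(1))V_n$. For $b'=b$ and $\beta=\beta_c+\ii t$ with $t\ne0$, the summand is $k^{2\ii t-1}$ times a slowly varying function. Its sum over a period $[x,xe^{\pi/|t|})$ is negligible compared with the sum of the moduli, as $x\to\infty$. So $Q(b_{\le n},b_{\le n})=o(V_n)$, which means that $\E[G^2]=0$. Lemma \ref{lem:gamma} gives the positivity of the variance.

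\section{Proof of Theorem \ref{theo:shape}}\label{sec:shape}
In this section $\gamma=2$, $\rho_n=n/a_n$ and $s_n=\sqrt{n\nu_n}$. By Karamata's theorem, $\rho_n=o(s_n)$. We subtract from $Y_n(\log)$ its projection on sums of functions of single degrees, and apply Proposition \ref{prop:clt} (ii) to what is left.

\subsection{Exponential tolls}
Let $g$ be the generating function of $\xi$. For $t>0$ and $x\in\N$, set
\[
y_t=\E[e^{-t|\tau|}],\qquad\delta_t=1-y_t,\qquad w_t=\sum_{k\ge0}u_ke^{-kt},\qquad r_t(x)=y_t^x-1+\delta_tx.
\]
The Markov property at the hitting time of $-x$ gives $\sum_ke^{-kt}\P(S_k=-x)=w_ty_t^x$. For $x=1$ this reads $-y_t'=w_ty_t$. Differentiating $g(y_t)=e^ty_t$ then gives $g(y_t)-y_tg'(y_t)=e^ty_t/w_t$. We also have
\begin{equation}\label{eq:rt}
y_t\le e^{-t},\qquad0\le r_t(x)\le\min(\delta_tx,\delta_t^2x^2),\qquad\E[r_t]=y_t(e^t-1)\le t.
\end{equation}
By Karamata's Abelian theorem, as $t\to0$,
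\begin{equation}\label{eq:abel}
\delta_t\sim1/a_{1/t},\qquad w_t\sim\delta_t/(2t).
\end{equation}

Let $f_t(k)=e^{-kt}$. Summing the series which define $Q$ and $e_f$, we find
\[
Q(f_s,f_t)=(w_s+w_t-1)(y_{s+t}-y_sy_t),\qquad e_{f_t}(x)=e^{-t}w_t\big(y_t^x-g(y_t)\big).
\]
Let $Q^\perp(f,f')=Q(f,f')-\E[e_fe_{f'}]$. By \eqref{eq:Q3}, $0\le Q^\perp(f)\le Q(f)$ for real $f\in\ce$.

\begin{lem}\label{lem:perp}
For $0<s\le t$, we have $|Q^\perp(f_s,f_t)|\le Ce^{-t}\delta_sw_t$. For $x\in(0,1]$, as $t\to0$,
\[
\frac{Q^\perp(f_{xt},f_t)}{\delta_tw_t}\to\mathcal K(x)=(1+x^{-1/2})\big(1+\sqrt x-\sqrt{1+x}\big)-1.
\]
\end{lem}
\begin{proof}
The bound is immediate for $s\ge1$. Let $s\le1$, so that $sw_t\le sw_s\le C\delta_s$. By convexity, $0\le y_t-y_{s+t}\le sw_ty_t$. Since $y_{s+t}-y_sy_t=\delta_sy_t-(y_t-y_{s+t})$, we get
\[
Q(f_s,f_t)=w_s\delta_sy_t+O(e^{-t}\delta_sw_t).
\]
Next, $y_s^\xi=1-\delta_s\xi+r_s(\xi)$, and $|\Cov(r_s(\xi),y_t^\xi)|\le\E[r_s]\le s$. Thus
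\[
\Cov(y_s^\xi,y_t^\xi)=\delta_s\big(g(y_t)-y_tg'(y_t)\big)+O(s)=\delta_se^ty_t/w_t+O(s).
\]
Multiplying by $e^{-s-t}w_sw_t$ gives $\E[e_{f_s}e_{f_t}]=w_s\delta_sy_t+O(e^{-t}\delta_sw_t)$. The main terms cancel, which proves the bound.

Let $s=xt$. By \eqref{eq:abel}, $Q(f_s,f_t)/(\delta_tw_t)\to\mathcal K(x)+1$. Write $y_t=e^{-\lambda_t}$, so that $\Lambda(\lambda_t)=t$ and $\lambda_s\sim\sqrt x\,\lambda_t$. By \eqref{eq:dom}, $\Lambda$ is regularly varying at $0$ with index $2$. Hence
\[
\Cov(y_s^\xi,y_t^\xi)=y_sy_t\big(e^{\Lambda(\lambda_s+\lambda_t)}-e^{s+t}\big)\sim2\sqrt x\,t.
\]
Therefore $\E[e_{f_s}e_{f_t}]\sim2tw_t^2\sim\delta_tw_t$.
\end{proof}

\subsection{Proof of (i)}
Recall that $\log k=\int_0^\infty(e^{-t}-e^{-kt})\,dt/t$. We define
\begin{gather}
b_n(k)=\int_{1/n}^\infty(e^{-t}-e^{-kt})\frac{dt}t,\qquad
e_n(x)=e_{b_n}(x)=-\int_{1/n}^\infty e^{-t}w_t\big(y_t^x-g(y_t)\big)\frac{dt}t,\notag\\
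\psi(x)=-\int_0^\infty e^{-t}w_t\big(r_t(x)-\E[r_t]\big)\frac{dt}t.\label{eq:psi}
\end{gather}
By \eqref{eq:rt} and \eqref{eq:abel}, $\psi$ is well defined, integrable and centered. We set
\[
\tilde Y_n=Y_n(\log)-\sum_{i\le n}e_n(\xi_i).
\]

\subsubsection*{1st step: $\tilde Y$ is $\rho$-additive}
For $t\le1$, \eqref{eq:dom} gives $\Var(y_t^\xi)\le\E[1\wedge\delta_t^2\xi^2]\le Ct$. So, for $\eps n\le m\le n$,
\[
\|e_n-e_m\|_\infty\le C_\eps\rho_n,\qquad\|e_n-e_m\|_2\le C_\eps\rho_n/\sqrt n.
\]
Rosenthal's inequality yields $\|\sum_{i\in I}(e_n-e_{|I|})(\xi_i)\|_p\le C_{p,\eps}\rho_n$ when $\eps n\le|I|\le n$. It suffices to add the modulus of this sum to the variable $R_{I,n}$ of Lemma \ref{lem:cut}.

\subsubsection*{2nd step: variance and covariances}
Let $f=\log^{[n]}-b_n$. As a function of a real variable $k$, its derivative lies in $[0,1/n]$ for $k<n$, and equals $-e^{-k/n}/k$ for $k>n$. So $\osc(f;2^j,2^{j+1})\le C\min(2^j/n,e^{-2^j/n})$. By \eqref{eq:Q3}, $\|e_f\|_2\le Q(f)^{1/2}\le C\rho_n/\sqrt n$. Then \eqref{eq:Q1} and \eqref{eq:Q2} give, for bounded centered $\chi$,
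\[
\|\tilde Y_n\|_2=\sqrt{nQ^\perp(b_n)}+O(\rho_n),\qquad
\E\Big[\tilde Y_n\sum_{i\le n}\chi(\xi_i)\Big]=O\big(\rho_n\sqrt n\,\|\chi\|_2\big).
\]
By bilinearity,
\[
Q^\perp(b_n)=2\int_{1/n}^\infty\frac{dt}t\int_{1/(nt)}^1Q^\perp(f_{xt},f_t)\,\frac{dx}x.
\]
By Lemma \ref{lem:perp}, the part $t\ge1$ has a finite limit. For $t\le1$, Potter's bounds give $|Q^\perp(f_{xt},f_t)|\le Cx^{1/3}\delta_tw_t$. Moreover $\int_{1/n}^1\delta_tw_t\,dt/t$ is $O(\nu_n)$, and is equivalent to $\nu_n/2$ if $\nu_\infty=\infty$, by \eqref{eq:abel}. If $\nu_\infty<\infty$, then $Q^\perp(b_n)$ converges by dominated convergence. If $\nu_\infty=\infty$, the regions $t\ge1/A$ and $t\le A/n$ contribute $o(\nu_n)$ for each fixed $A$, and so
\[
\frac{Q^\perp(b_n)}{\nu_n}\to\int_0^1\mathcal K(x)\frac{dx}x=2\int_0^1\Big(1-(1+y)\frac{\sqrt{1+y^2}-1}{y^2}\Big)dy=2(1-\log2).
\]
Thus Proposition \ref{prop:clt} (ii) applies to $\tilde Y$, with $v$ as stated.

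\subsubsection*{3rd step: replacing $e_n$ by $\psi$}
Let $c_n=\int_{1/n}^\infty e^{-t}w_t\delta_t\,dt/t=O(\log n)$. We have $y_t^x-g(y_t)=r_t(x)-\E[r_t]-\delta_t(x-1)$. So \eqref{eq:rt} and \eqref{eq:abel} give
\[
|e_n(x)-\psi(x)-c_n(x-1)|\le\int_0^{1/n}w_t(\delta_t^2x^2+t)\frac{dt}t\le C\rho_n\Big(\frac{x^2}{a_n^2}+\frac1n\Big).
\]
Since $S_n=-1$ under $\P_n$, Lemma \ref{lem:deg} yields $\|\sum_{i\le n}(e_n-\psi)(\xi_i)\|_{p,n}\le C\rho_n$. We also have $n|\mu_{\log}-\E[\log(|\tau|\wedge n)]|\le C\rho_n$. With Lemma \ref{lem:cut}, we get $\|G_n-\tilde Y_n/s_n\|_{p,n}\to0$. This proves (i).

\subsection{Proof of (ii)}
Here $w_t\delta_t\to\sigma^{-2}$ and $w_t=O(t^{-1/2})$ as $t\to0$. In \eqref{eq:psi}, the term $\E[r_t]$ and the ranges $t\le x^{-2}$ and $t\ge1$ contribute $O(x)$, by \eqref{eq:rt}. On $[x^{-2},1]$, use $r_t(x)=\delta_tx+O(1)$. This gives $\psi(x)\sim-2\sigma^{-2}x\log x$.

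We have $\nu_n\sim2\sigma^{-2}\log n$. By (i) with $\chi=\lambda\psi/s_n$, the convergence \eqref{eq:FJW} is equivalent to
\begin{equation}\label{eq:negl}
\frac1{s_n}\sum_{i\le n}\psi(\xi_i)\to0\quad\text{in $\P_n$-probability}.
\end{equation}
Let $M(x)=\E[\xi^2\log^2\xi;\,1\le\xi\le x]$. Condition \eqref{eq:tail} is equivalent to $M(x)=o(\log x)$. In one direction, use $M(x)\le\int_1^x2y^{-1}\log y\;\E[\xi^2;\xi>y]\,dy$. In the other, sum the bound $\E[\xi^2;y<\xi\le y^2]\le M(y^2)/\log^2y$ over $y=x^{2^j}$, $j\ge0$.

Assume \eqref{eq:tail}. Then $n\P(\xi>\sqrt n)\to0$ and $n\E[\psi(\xi)^2;\xi\le\sqrt n]=o(s_n^2)$. As $\psi$ is centered,
\[
n\,\big|\E[\psi(\xi);\xi\le\sqrt n]\big|\le C\sqrt n\,\log n\;\E[\xi^2;\xi>\sqrt n]=o(s_n).
\]
So the sum of the $\psi(\xi_i)$ over each half of $[1,n]$ is $o(s_n)$ in $\P$-probability. Then \eqref{eq:ac} gives \eqref{eq:negl}.

Assume now that \eqref{eq:tail} fails. Then $M(\infty)=\infty$. Since $M$ is non-decreasing, there is $c_0>0$ such that $M(n^{1/6})\ge c_0\log n$ along a sub-sequence of $\bS$, to which we restrict $n$. Fix $\lambda$ and let $\chi=\lambda\psi/s_n$. Fourier inversion and \eqref{eq:L2} give, with $C$ independent of $\lambda$,
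\begin{equation}\label{eq:sup}
\big|\E_n\big[e^{\ii\sum_{i\le n}\chi(\xi_i)}\big]\big|\le C\sup_{|\theta|\le\pi/d}|\phi_\chi(\theta)|^{n/2}.
\end{equation}
We have $|\phi_\chi-\phi|\le\E|\chi|=O(n^{-1/2})$. By \eqref{eq:phi}, the supremum over $|\theta|\ge n^{-1/5}$ tends to $0$.

Let $|\theta|\le n^{-1/5}$. On the event $\Omega_n=\{\xi\le n^{1/6}\}$, the variable $\Theta=\chi(\xi)-\chi(0)+\theta\xi$ tends to $0$ uniformly. Write $|\phi_\chi|^2$ as an expectation over two copies of $\xi$, and keep only the event that the second one is $0$. For large $n$, we get
\[
1-|\phi_\chi(\theta)|^2\ge\P(\xi=0)\,\E[1-\cos\Theta]\ge c\,\E[\Theta^2;\Omega_n].
\]
Let $\Delta_n=(\psi(\xi)-\psi(0))\ind_{\Omega_n}$, so that $\|\Delta_n\|_2^2\ge cM(n^{1/6})\to\infty$. The unit vectors $\Delta_n/\|\Delta_n\|_2$ tend to $0$ a.s., hence weakly in $L^2$. So $\E[\Delta_n\xi]=o(\|\Delta_n\|_2)$, and the distance from $\Delta_n$ to the line spanned by $\xi\ind_{\Omega_n}$ is equivalent to $\|\Delta_n\|_2$. For large $n$, it follows that
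\[
\E[\Theta^2;\Omega_n]\ge c\lambda^2M(n^{1/6})/s_n^2\ge c\lambda^2/n,
\]
with $c$ independent of $\lambda$. The upper limit of \eqref{eq:sup} is thus at most $Ce^{-c\lambda^2}$, which is less than $1$ for large $\lambda$. Hence \eqref{eq:negl} fails.

\section{Proof of Theorem \ref{theo:catalan}}\label{sec:catalan}
Let $X_n(\beta)$ be the left-hand side, which is an entire function of $\beta$. By \cite[Corollary 3.2]{DDS}, a.s.\ for all real $\beta>1/2$, $N^{-\beta-1/2}\sum_v|\rT_{n,v}|^\beta\to\sqrt2\,\Phi_H(x^{\beta-1})$. With Proposition \ref{prop:Z}, this gives $X_n(\beta)\to\bar Z_\beta$ for these $\beta$. By Vitali's theorem, it is enough to prove that a.s.\ $(X_n)$ is locally bounded on $\{\Re\beta>0\}$. By Cauchy's formula, used as in \cite{B}, this follows from
\begin{equation}\label{eq:doob}
\sup_{\beta\in D}\E\Big[\sup_n|X_n(\beta)|\Big]<\infty\quad\text{for every compact }D\subset\{\Re\beta>0\}.
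\end{equation}
Fix $D$, and $a\in(0,1]$ such that $\Re\beta\ge2a$ on $D$. All the bounds below are uniform on $D$.

Label the leaves of $\rT_n$ in the order of sampling. The labelled tree is uniform, it determines the previous ones, and it has exactly $2N$ extensions by one leaf. So $(\rT_n)$ is R\'emy's chain \cite{R}: one chooses a uniform node and inserts just below it a new node carrying a new leaf. Consider the toll
\[
\hat b(k)=2^\beta\,\Gamma(k/2+\beta)/\Gamma(k/2)=k^\beta+O(k^{\Re\beta-1}),
\]
which satisfies $k\hat b(k+2)=(k+2\beta)\hat b(k)$. A sub-tree of size $k$ gains two nodes if one of its $k-1$ non-root nodes is chosen. If its root is chosen, a new sub-tree of size $k+2$ appears. Since
\[
(k-1)\big(\hat b(k+2)-\hat b(k)\big)+\hat b(k+2)=(2\beta+1)\,\hat b(k),
\]
we obtain
\[
\E\big[F_{\hat b}(\rT_{n+1})\,\big|\,\rT_0,\dots,\rT_n\big]=\Big(1+\frac{2\beta+1}N\Big)F_{\hat b}(\rT_n)+\hat b(1).
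\]
Let $\pi_n=\prod_{j=0}^{n-1}\big(1+\frac{2\beta+1}{2j+1}\big)$, so that $|\pi_n|\asymp N^{\Re\beta+1/2}$. Then $M_n=(F_{\hat b}(\rT_n)-\E[F_{\hat b}(\rT_n)])/\pi_n$ is a martingale. It is bounded in $L^2$ by \eqref{eq:small}. Doob's inequality gives $\E[\sup_n|M_n|]\le C$.

The toll $f(k)=N^{-\beta}(k^\beta-\hat b(k))$ is bounded by $CN^{-a}(k/N)^a$ on $[1,N]$. By \eqref{eq:small}, $E_n=N^{-1/2}(F_f(\rT_n)-\E[F_f(\rT_n)])$ satisfies $\|E_n\|_p\le C_pN^{-a}$. Taking $p>1/a$ and summing over $n$ gives $\E[\sup_n|E_n|]\le C$. Finally, $|\E[X_n(\beta)]|\le C$, again by \eqref{eq:small}. Hence $|X_n(\beta)|\le C(1+|M_n|+|E_n|)$, which proves \eqref{eq:doob}.

\section{Appendix}\label{sec:app}

\subsection{Increments of the return probabilities}
\begin{lem}\label{lem:llt}
For $j,k\in\bS$ with $j\le k/2$, we have $|u_{k-j}-u_{k-1}|\le Cj/(ka_k)$. For $k\in\bS$, we have $|u_{k-1}-kq_k|\le C/a_k^2$.
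\end{lem}
\begin{proof}
Up to the factor $d/(2\pi)$, the two differences are the integrals over $[-\pi/d,\pi/d]$ of $\phi^{k-j}(1-\phi^{j-1})$ and of $\phi^{k-1}(1-e^{\ii\theta}\phi)$. By \eqref{eq:phi}, the first integrand is bounded by $Cj(1-|\phi|)|\phi|^{k/2}\le C(j/k)|\phi|^{k/4}$. The second is bounded by $|\theta|\,|\phi|^{k-1}$, since $e^{\ii\theta}\phi(\theta)=\E[e^{\ii\theta\xi}]$. Integrate these bounds using the second part of \eqref{eq:phi}.
\end{proof}

\subsection{A lower bound for the variance}
\begin{lem}\label{lem:nondeg}
Let $r\ge2$ with $\P(\xi=r)>0$. If $b$ is not constant on $1+r\N^*$, then $\liminf_n\Var(F_b(\tn))/n>0$.
\end{lem}
\begin{proof}
Fix $k$ with $q_k>0$. The sub-trees of size $k$ of $\tn$ are disjoint. Conditionally on their positions and on the rest of the tree, they are independent copies of $\tau^{(k)}$. Hence
\[
\Var F_b(\tn)\ge\E[N_k(\tn)]\,\Var F_b(\tau^{(k)}),
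\]
and $\E[N_k(\tn)]\sim nq_k$ by \eqref{eq:Nk}.

Suppose that $\Var F_b(\tau^{(k)})=0$ for all such $k$. Then $F_b$ takes a single value $x_j$ on the full $r$-ary trees of size $1+rj$. Attach to a root two such trees and $r-2$ leaves. We get
\[
x_{i+j+1}=b\big(1+r(i+j+1)\big)+x_i+x_j+(r-2)x_0.
\]
So $x_i+x_j$ depends only on $i+j$, and $(x_j)$ is affine. The same identity then shows that $b$ is constant on $1+r\N^*$.
\end{proof}

\subsection{A result on the Gamma function}
\begin{lem}\label{lem:gamma}
If $\Re\beta=\beta_c$ and $\beta\ne0$, then $\Re z(\beta)>0$.
\end{lem}
\begin{proof}
For $\beta=\beta_c+\ii t$, we have $z(\beta)=\eta\,\Gamma(-\frac12+\ii t)/\Gamma(\frac12-\eta+\ii t)$. If $t=0$, then $\eta>1/2$ and both Gamma values are negative. Otherwise we may assume $t>0$. The function $A(x)=\arg(x+\ii t)\in(0,\pi)$ is strictly decreasing. By Euler's product formula, an argument of $1/z(\beta)$ is
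\[
\sum_{k\ge0}\big(A(k-\tfrac12)-A(k+\tfrac12-\eta)\big).
\]
As $\eta\in[1/2,1)$, this sum is positive and at most
\[
\sum_{k\ge0}\big(A(k-\tfrac12)-A(k)\big)<A(-\tfrac12)-A(0)+A(\tfrac12)=\frac\pi2.\qedhere
\]
\end{proof}

\subsection{Upper bounds for moments of the degrees}
\begin{lem}\label{lem:deg}
For all $p\in\N^*$, we have $\|\sum_{i\le n}\xi_i^2\|_{p,n}\le C_pa_n^2$.
\end{lem}
\begin{proof}
By \eqref{eq:dom}, $\E[e^{-S_m/a_n}]\le C$ for $m\le n$. Let $r\le p$ and let $n$ be large. If $S_{n-r}=-y$, one of the two halves of this sum is at most $-y/2$. Apply Markov's inequality to this half and the local limit theorem to the other. We get $\P(S_{n-r}=-y)\le Ca_n^{-1}e^{-y/(2a_n)}$. So, for positive integers $p_1,\dots,p_r$ with sum $p$,
\[
\E_n\Big[\prod_{i\le r}\xi_i^{2p_i}\Big]\le C\prod_{i\le r}\E\big[\xi^{2p_i}e^{-\xi/(2a_n)}\big]\le C\prod_{i\le r}a_n^{2p_i-2}\,\E[\xi^2\wedge a_n^2]\le C\frac{a_n^{2p}}{n^r}.
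\]
The expansion of $(\sum_i\xi_i^2)^p$ has $O(n^r)$ terms with $r$ distinct indices. We conclude by exchangeability.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} R. Abraham, J.-F. Delmas and M. Nassif. Global regime for general additive functionals of conditioned Bienaym\'e-Galton-Watson trees. arXiv:2009.08185.
\bibitem{BHJ} G. Berzunza Ojeda, C. Holmgren and S. Janson. Fringe trees for random trees with given vertex degrees. arXiv:2312.04243.
\bibitem{B} J. D. Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20 (1992).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{DDS} J.-F. Delmas, J.-S. Dhersin and M. Sciauveau. Cost functionals for large (uniform and simply generated) random trees. arXiv:1605.04245.
\bibitem{D} T. Duquesne. A limit theorem for the contour process of conditioned Galton-Watson trees. \emph{Ann. Probab.} 31 (2003).
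\bibitem{F} W. Feller. \emph{An Introduction to Probability Theory and its Applications}, vol.\ II, 2nd ed. Wiley, 1971.
\bibitem{FJ} J. A. Fill and S. Janson. The sum of powers of subtree sizes for conditioned Galton-Watson trees. arXiv:2104.02715.
\bibitem{FJW} J. A. Fill, S. Janson and S. Wagner. Conditioned Galton-Watson trees: the shape functional, and more on the sum of powers of subtree sizes and its mean. arXiv:2212.10871.
\bibitem{FK} J. A. Fill and N. Kapur. Limiting distributions for additive functionals on Catalan trees. \emph{Theoret. Comput. Sci.} 326 (2004), 69--102.
\bibitem{H} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948).
\bibitem{IL} I. A. Ibragimov and Yu.\ V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.
\bibitem{J} S. Janson. Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton-Watson trees. \emph{Random Structures Algorithms} 48 (2016), 57--101.
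\bibitem{R} J.-L. R\'emy. Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire. \emph{RAIRO Inform. Th\'eor.} 19 (1985).
\bibitem{T} P. Th\'evenin. Vertices with fixed outdegrees in large Galton-Watson trees. arXiv:1812.07365.
\end{thebibliography}

\end{document}
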